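\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal data placements always exist if and only if\\ the replication number is at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data placement stores each of $b$ files on $k$ out of $v$ servers. It is optimal if it minimizes the variance of the number of available files simultaneously for all failure probabilities of the servers. Jean-Marie, Roche, Boudet and Baert conjectured that an optimal data placement exists for all $v,k,b$. Liu and Zhou proved this for $k=3$, except for certain $b$ when $v\equiv4\pmod{24}$ or $v=50,74$. We remove all these exceptions by a doubling construction, and we disprove the conjecture for every $k\ge4$. Thus the conjecture holds for a given $k$ if and only if $k\le3$. It holds for a given $v$ if and only if $v\le7$. For every $k\ge4$ there are counterexamples with arbitrarily large $v$ that remain valid when repeated blocks are forbidden.

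\medskip\noindent{\bf Keywords}: data placement, optimal, triple system, nearly well-balanced, Steiner system, counterexample
\end{abstract}

\section{Introduction}

A distributed storage system protects its files against server failures by keeping several copies of each file. The way the copies are spread over the servers has no effect on the expected number of files that remain accessible, but it does affect how much this number fluctuates. The search for the steadiest arrangement leads to problems in combinatorial design theory \cite{BBJR,BJMY,JRBB}.

Let $V$ be a set of $v$ servers, let $v\ge k$, and identify a file with the set of the $k$ servers that hold it. A \emph{data placement} with parameters $(v,k,b)$ is a family $\F=\{B_1,\ldots,B_b\}$ of $k$-subsets of $V$, called \emph{blocks}. Blocks may be repeated, and $\F$ is \emph{simple} if none is. For $k=3$ we speak of a \emph{triple system} TS$(v;b)$.

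Suppose that the servers fail independently, each with probability $1/x$, and that a file is available unless all its servers fail. It was shown in \cite{JRBB} that minimizing the variance of the number of available files amounts to minimizing
$$P(\F,x)=\sum_{i\ne j}x^{|B_i\cap B_j|}.$$
We call $\F$ \emph{optimal} if $P(\F,x)\le P(\F',x)$ for all $x\ge1$ and all placements $\F'$ with the same parameters.

\begin{conjecture}[\cite{JRBB}]\label{conj}
An optimal data placement exists for all parameters $(v,k,b)$.
\end{conjecture}

For $T\subseteq V$, let $\lambda_T^{\F}$, or just $\lambda_T$, be the number of blocks containing $T$. Put $S_j(\F)=\sum_{|T|=j}\lambda_T^2$. Bermond et al.\ \cite{BJMY} obtained the expansion
\begin{equation}\label{expansion}
P(\F,x)=\sum_{j=1}^kS_j(\F)(x-1)^j-bx^k+b^2.
\end{equation}
A placement is \emph{$j$-balanced} if the numbers $\lambda_T$ with $|T|=j$ differ by at most one, and \emph{well-balanced} if it is $j$-balanced for $1\le j\le k$. The sum $\sum_{|T|=j}\lambda_T=b\binom kj$ does not depend on $\F$. Hence, whenever a $j$-balanced placement exists, the $j$-balanced placements are precisely those that minimize $S_j$. It follows that well-balanced placements are optimal, and in this way Bermond et al.\ proved Conjecture \ref{conj} for $k=2$. Wei, Ge and Colbourn then determined when a well-balanced triple system, denoted WBTS$(v;b)$, exists.

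\begin{theorem}[{\cite[Theorem 8.1]{WGC}}]\label{wgc}
Let $v\ge3$ and $b\ge1$. There is a WBTS$(v;b)$ if and only if neither of the following holds:
\begin{enumerate}
\item[(i)] $0<|3b-\lambda\binom v2|\le2$ for some integer $\lambda$;
\item[(ii)] $v$ is even and $|3b-\lambda\binom v2|<\frac v2$ for some odd integer $\lambda$.
\end{enumerate}
\end{theorem}

Following Liu and Zhou \cite{LZ}, we say that $(v,b)$ satisfies (C2) if (ii) holds, and (C1) if (i) holds but (ii) does not. For these parameters they introduced nearly well-balanced triple systems, denoted NWBTS$(v;b)$, and constructed them from partitionable candelabra systems.

\begin{theorem}[{\cite[Theorems 2.3 and 7.1]{LZ}}]\label{lz}
Let $v\ge3$ and let $(v,b)$ satisfy (C1) or (C2). Every NWBTS$(v;b)$ is optimal. An NWBTS$(v;b)$ exists, except possibly when (C2) holds and $v\equiv4\pmod{24}$ or $v\in\{50,74\}$.
\end{theorem}

We cite the arXiv version of \cite{LZ} from September 2021, which ends by reducing most of the missing cases to one small design still to be found. Should a later version have filled this gap, Sections 3 and 4 below give an independent proof that uses no computer search.

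In this article we settle Conjecture \ref{conj} for every block size. For $k=3$ we prove it with no exceptions. For every $k\ge4$ we disprove it; we know of no earlier counterexample. Two small triples $(v,k,b)$ with no optimal placement are $(8,4,67)$ and $(9,4,22)$. In the second case, and in infinitely many cases for each $k\ge4$, there is no optimum even among the simple placements. A related phenomenon is known for codes in Hamming space, where a universally optimal code need not exist \cite{CZ}.

The article is arranged as follows. Section 2 gives necessary conditions for optimality and recalls the structure of an NWBTS. In Section 3 we develop a doubling construction whose inputs come from Theorem \ref{wgc}, and in Section 4 we apply it to the cases left open in Theorem \ref{lz}. Section 5 deals with $k\ge4$. The main theorems are collected in Section 6.

\section{Combinatorial descriptions}

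We first extract from (\ref{expansion}) the properties that an optimal placement must have. A simple placement is called \emph{simple-optimal} if it minimizes $P(\F,x)$ for all $x\ge1$ among the simple placements with its parameters. When $b\le\binom vk$, being simple is the same as being $k$-balanced.

\begin{lemma}\label{necessary}
Let $k\ge2$, and let $\F$ be optimal or simple-optimal.
\begin{enumerate}
\item[(i)] $\F$ is $1$-balanced and $k$-balanced.
\item[(ii)] $S_{k-1}(\F)\le S_{k-1}(\F')$ for every $k$-balanced $\F'$ with the same parameters.
\item[(iii)] If $\F$ is optimal, then no $\F'$ with the same parameters has $S_1(\F')=S_1(\F)$ and $S_2(\F')<S_2(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $k$-balanced placement $\F_0$ with $S_1$ as small as possible. Suppose that $\lambda_y\ge\lambda_z+2$ in $\F_0$. Then there is a $(k-1)$-set $R$ avoiding $y$ and $z$ such that $R\cup\{y\}$ occurs more often than $R\cup\{z\}$. Replacing one copy of the former by the latter preserves $k$-balance and lowers $S_1$, a contradiction. So $\F_0$ is $1$-balanced.

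Let $\F'$ be any placement in the class in which $\F$ is optimal. The polynomial $\sum_j(S_j(\F')-S_j(\F))(x-1)^j$ is nonnegative for $x\ge1$. Letting $x\to1$ and $x\to\infty$, we see that its first and last nonzero coefficients, if any, are positive. Taking $\F'=\F_0$ gives (i). Statement (ii) follows because all $k$-balanced placements have the same $S_k$, and (iii) is immediate.
\end{proof}

In particular, an optimal placement with $b\le\binom vk$ is simple-optimal.

We now turn to triple systems. Let $(v,b)$ satisfy (C2), and write
\begin{equation}\label{assoc}
v=2w,\qquad 3b=\lambda\binom v2+\eps,\qquad \lambda\text{ odd},\qquad |\eps|<w.
\end{equation}
Let $D_1$ and $D_{-1}$ be the sets of pairs lying in $\lambda+1$ and in $\lambda-1$ blocks, respectively. In the terminology of \cite{LZ}, a TS$(v;b)$ is an NWBTS$(v;b)$ if it is $3$-balanced, all other pairs lie in exactly $\lambda$ blocks, and the \emph{defect graph} $D_1\cup D_{-1}$ is
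\begin{itemize}
\item a perfect matching, if $\eps\equiv w\pmod2$;
\item a star $K_{1,3}$ having edges in both $D_1$ and $D_{-1}$, together with a perfect matching of the other $v-4$ points, if $\eps\not\equiv w\pmod 2$.
\end{itemize}
We shall not need the definition for (C1).

Adding all triples of $V$ to an NWBTS changes $(\lambda,\eps)$ to $(\lambda+v-2,\eps)$. Passing from a simple NWBTS to the family of the remaining triples changes $(\lambda,\eps)$ to $(v-2-\lambda,-\eps)$. Both operations produce NWBTSs \cite[Lemma 2.5]{LZ}. It is therefore enough to consider
\begin{equation}\label{range}
1\le\lambda\le w-1,\qquad\text{with }\eps\le0\text{ if }\lambda=w-1.
\end{equation}

A \emph{matched triple system} MTS$(2w,\lambda,p)$ is a simple triple system on $2w$ points in which $D_1\cup D_{-1}$ is a perfect matching, $|D_1|=p$, and all other pairs lie in $\lambda$ blocks. It has $\frac13\bigl(\lambda\binom{2w}2+2p-w\bigr)$ blocks.

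\begin{lemma}\label{adjust}
Assume (\ref{assoc}), and let $\F$ be an MTS$(v,\lambda,p)$. An NWBTS$(v;b)$ exists in each of the following cases:
\begin{enumerate}
\item[(i)] $\eps=2p-w$;
\item[(ii)] $\eps=2p-w+3$, and $D_{-1}$ has distinct edges $\{x,y\},\{z,u\}$ with $\{x,y,z\}\notin\F$;
\item[(iii)] $\eps=2p-w-3$, and $D_1$ has distinct edges $\{x,y\},\{z,u\}$ with $\{x,y,z\}\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), take $\F$. In (ii), add the block $\{x,y,z\}$, and in (iii), delete it. The pair $\{x,y\}$ then leaves the defect graph, while $\{x,z\}$ and $\{y,z\}$ enter it with the sign opposite to that of $\{z,u\}$. The resulting system is simple, and hence $3$-balanced.
\end{proof}

\section{A doubling construction}

Let $\lambda$ be odd. A \emph{skeleton} SK$(w,\lambda,p)$ on a $w$-set $W$ consists of two simple triple systems $\M_0,\M_1$ on $W$ and a set $\E$ of \emph{arcs} (ordered pairs of distinct points), such that
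\begin{enumerate}
\item[(1)] $\lambda^{\M_0}_{x,y}+\lambda^{\M_1}_{x,y}+|\E\cap\{(x,y),(y,x)\}|=\lambda$ for all distinct $x,y\in W$;
\item[(2)] exactly $p$ points, called \emph{heavy}, have out-degree $\frac{\lambda+1}2$, and the other points, called \emph{light}, have out-degree $\frac{\lambda-1}2$.
\end{enumerate}
The systems $\M_0$ and $\M_1$ may be empty and may share blocks.

The two kinds of blocks in the next construction are standard, and they are used in \cite[Appendix A]{LZ} for (C1). What makes them useful for (C2) is that the defect graph is determined by the out-degrees.

\begin{construction}\label{double}
An SK$(w,\lambda,p)$ yields an MTS$(2w,\lambda,p)$ on $\{x_0,x_1:x\in W\}$. The pair $\{x_0,x_1\}$ lies in $D_1$ if $x$ is heavy and in $D_{-1}$ if $x$ is light. Moreover, $\{x_0,x_1,y_0\}$ is a block if and only if $(x,y)\in\E$.
\end{construction}

\begin{proof}
For $i\in\{0,1\}$ and $\{x,y,z\}\in\M_i$, take the four blocks $\{x_\alpha,y_\beta,z_\gamma\}$ with $\alpha+\beta+\gamma\equiv i\pmod2$. For $(x,y)\in\E$, take the two blocks $\{x_0,x_1,y_0\}$ and $\{x_0,x_1,y_1\}$. All these blocks are distinct. Each triple or arc containing both $x$ and $y$ contributes exactly one block through $\{x_\alpha,y_\beta\}$, so this pair lies in $\lambda$ blocks. The number of blocks through $\{x_0,x_1\}$ is twice the out-degree of $x$.
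\end{proof}

We obtain skeletons by orienting the deficient pairs of a WBTS. An orientation of a graph is \emph{Eulerian} if in-degree equals out-degree at every vertex. Such an orientation exists whenever all degrees are even.

\begin{lemma}\label{leave}
Let $1\le\mu\le w-2$ and $0\le e\le\binom w2$, where $\mu(w-1)$ is even and $e\equiv\mu\binom w2\pmod3$. Suppose that $w\equiv1\pmod6$, or that $w\ge6$ and $\frac w2\le e\le\binom w2-\frac w2$. Then there are a simple triple system $\M$ and a graph $L$ with $e$ edges, both on $W$, such that
\begin{enumerate}
\item[(i)] the edges of $L$ lie in $\mu-1$ blocks of $\M$, and all other pairs lie in $\mu$ blocks;
\item[(ii)] the degrees of $L$ are even and differ by at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $c$ by $3c=\mu\binom w2-e$, so that $0\le c\le\binom w3$. If $w\equiv1\pmod6$, then Theorem \ref{wgc} has no exceptions of order $w$. Under the other hypothesis, $3c$ is at distance at least $\frac w2\ge3$ from every multiple of $\binom w2$. In both cases there is a WBTS$(w;c)$, say $\M$, which is empty if $c=0$. It is simple because it is $3$-balanced. Its $2$-balance gives (i), with $L$ the graph of the pairs in $\mu-1$ blocks. Finally $\deg_L(x)=\mu(w-1)-2\lambda_x^{\M}$, so its $1$-balance gives (ii).
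\end{proof}

When $w$ is even we shall add a perfect matching of arcs to an Eulerian orientation. The next lemma allows us to do so without repeating an arc.

\begin{lemma}\label{orient}
Let $L$ be a graph with even degrees whose vertex set is partitioned into sets $A$ and $B$ of the same size $m$. Then there are an Eulerian orientation $\E'$ of $L$ and a bijection $\sigma:A\to B$ such that $(a,\sigma(a))\notin\E'$ for all $a\in A$.
\end{lemma}

\begin{proof}
Call an edge \emph{crossing} if it joins $A$ to $B$. At each vertex, pair up the incident edges so that at most one crossing edge is paired with a non-crossing edge. These pairings split $L$ into closed trails. Orienting each trail gives an Eulerian orientation $\E'$ in which at most $\lceil m/2\rceil$ crossing arcs leave any vertex and at most $\lceil m/2\rceil$ crossing arcs enter it.

Suppose that no suitable $\sigma$ exists for $\E'$. By Hall's theorem there are nonempty sets $X\subseteq A$ and $Y\subseteq B$ with $|X|+|Y|\ge m+1$ and $X\times Y\subseteq\E'$. Both sets have size at most $\lceil m/2\rceil$, so both have size $\frac{m+1}2$. If the reverse of $\E'$ fails as well, we obtain in the same way $X'\subseteq A$ and $Y'\subseteq B$, both of size $\frac{m+1}2$, with $Y'\times X'\subseteq\E'$. Then there are points $x\in X\cap X'$ and $y\in Y\cap Y'$, and both $(x,y)$ and $(y,x)$ belong to $\E'$. This is impossible.
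\end{proof}

\section{Cases $v\equiv2,4\pmod{12}$ for (C2)}

We use two classical facts; see \cite{CR}. A Steiner triple system of order $n$ exists for all $n\equiv1,3\pmod6$. A $3$-GDD of type $6^t$ exists for all $t\ge3$. The latter is a triple system on $t$ disjoint groups of six points that covers each pair from different groups once and covers no pair inside a group.

Assume (\ref{assoc}) and (\ref{range}), and define the integer $p$ by
\begin{equation}\label{defp}
\eps=\begin{cases}2p-w&\text{if }\eps\equiv w\pmod2,\\ 2p-w+3&\text{if }\eps\not\equiv w\pmod2.\end{cases}
\end{equation}
Then $1\le p\le w-1$ in the first case and $-1\le p\le w-2$ in the second. Since $3$ divides $\lambda w(2w-1)+2p-w$, we have
\begin{equation}\label{congp}
p\equiv\lambda-1\pmod3\ \text{ if }w\equiv1\pmod3,\qquad p\equiv1\pmod3\ \text{ if }w\equiv2\pmod3.
\end{equation}

\subsection{$v\equiv2\pmod{12}$}

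\begin{lemma}\label{two}
Let $v\equiv2\pmod{12}$, $v\ge14$, and let $(v,b)$ satisfy (C2). Then an NWBTS$(v;b)$ exists.
\end{lemma}

\begin{proof}
Here $w\equiv1\pmod6$, so $\lambda\le w-2$ and $3$ divides $\binom w2$.

Suppose first that $p\ge0$. Apply Lemma \ref{leave} with $\mu=\lambda$ and $e=\frac{(\lambda-1)w}2+p$. This is allowed because $e\le\binom w2$, and $3\mid e$ by (\ref{congp}). The average degree of $L$ is $\lambda-1+\frac{2p}w$. Hence $p$ points have degree $\lambda+1$ and the others have degree $\lambda-1$. Let $\E$ be an Eulerian orientation of $L$. With $\M_0=\emptyset$ and $\M_1=\M$ we obtain an SK$(w,\lambda,p)$, to which we apply Construction \ref{double}. In the first case of (\ref{defp}), Lemma \ref{adjust}(i) finishes the proof. In the second case there are at least two light points. Since $\E$ has no opposite arcs, we may name two of them $x,y$ so that $(x,y)\notin\E$. Then Lemma \ref{adjust}(ii) applies with the triple $\{x_0,x_1,y_0\}$.

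Now let $p=-1$. Then $\eps=1-w$, and $\lambda\equiv3\pmod6$ by (\ref{congp}). Apply Lemma \ref{leave} with $\mu=\lambda-1$ and $e=\frac{(\lambda-1)w}2-1$, which is divisible by $3$. One point $z$ has degree $\lambda-3$ in $L$, and the others have degree $\lambda-1$. Let $\E'$ be an Eulerian orientation of $L$. Choose $x\ne z$ with $(z,x)\notin\E'$, and then $y\notin\{x,z\}$ with $(x,y),(y,z)\notin\E'$. The second choice is possible because at most $2+\frac{\lambda-1}2+\frac{\lambda-3}2=\lambda<w$ points are excluded.

Take a Steiner triple system on $W$ containing $\{x,y,z\}$, and delete this block to get $\M_0$. Put $\M_1=\M$ and $\E=\E'\cup\{(z,x),(x,y),(y,z)\}$. This is an SK$(w,\lambda,2)$ whose heavy points are $x$ and $y$. Since $(x,y)\in\E$ and $\eps=4-w-3$, Construction \ref{double} and Lemma \ref{adjust}(iii) give the required system.
\end{proof}

\subsection{$v\equiv4\pmod{12}$}

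In this case $w\equiv2\pmod6$. By (\ref{congp}) we have $p\equiv1\pmod3$, and so $1\le p\le w-1$.

\begin{lemma}\label{four}
Let $v\equiv4\pmod{12}$, $v\ge16$, and assume (\ref{assoc}) and (\ref{range}) with $\lambda\ge3$. Then an NWBTS$(v;b)$ exists.
\end{lemma}

\begin{proof}
Put $m=\frac w2$, $\mu=\lambda-1$ and $e=(\lambda-2)m+p$. Since $m\equiv\binom w2\equiv p\equiv1\pmod3$, we have $e\equiv\mu\binom w2\pmod3$. Also
$$m\le e\le(w-2)m=\binom w2-m,$$
because either $\lambda\le w-3$, or $\lambda=w-1$ and $p\le m$ by (\ref{range}). Let $\M$ and $L$ be given by Lemma \ref{leave}.

The average degree of $L$ is $\lambda-2+\frac pm$. If $p\le m$, then $m-p$ points have degree $\lambda-3$. If $p\ge m$, then $p-m$ points have degree $\lambda+1$. All other points have degree $\lambda-1$. We can therefore partition $W$ into $m$-sets $A$ and $B$ so that $A$ contains every point of degree $\lambda-3$ and $B$ contains every point of degree $\lambda+1$. Take $\E'$ and $\sigma$ from Lemma \ref{orient}, and put
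$$\E=\E'\cup\{(a,\sigma(a)):a\in A\}.$$
Every out-degree is now $\frac{\lambda-1}2$ or $\frac{\lambda+1}2$. Since $|\E|=e+m=\frac{(\lambda-1)w}2+p$, exactly $p$ points have the larger value.

Deleting a point from a Steiner triple system of order $w+1$ leaves a system that covers every pair once, apart from the edges of a perfect matching. Let $\M_0$ be a copy of it on $W$ whose uncovered pairs are the pairs $\{a,\sigma(a)\}$, and let $\M_1=\M$. Then $\M_1$ and $\E'$ together cover every pair $\lambda-1$ times, while $\M_0$ and the added arcs cover every pair once. So we have an SK$(w,\lambda,p)$, and we apply Construction \ref{double}.

In the first case of (\ref{defp}) we use Lemma \ref{adjust}(i). In the second case, $w-p\ge2$ and $w-p\equiv1\pmod3$, so there are at least four light points. Opposite arcs occur only on the pairwise disjoint pairs $\{a,\sigma(a)\}$. Hence there are distinct light points $x,y$ with $(x,y)\notin\E$, and Lemma \ref{adjust}(ii) applies.
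\end{proof}

\begin{lemma}\label{one}
Let $v\equiv4\pmod{12}$, $v\ne16$, and assume (\ref{assoc}) with $\lambda=1$. Then an NWBTS$(v;b)$ exists.
\end{lemma}

\begin{proof}
Write $v=6t+4$ and $p=3j+1$, so that $0\le j\le t$, and either $t=0$ or $t\ge4$. Take a $3$-GDD of type $6^t$, which is empty if $t=0$. Adjoin four points $u_1,\ldots,u_4$ and the blocks $\{u_1,u_2,u_3\}$ and $\{u_1,u_2,u_4\}$. On each group choose four perfect matchings $F_1,\ldots,F_4$ as follows.
\begin{itemize}
\item On $t-j$ of the groups, take four of the five factors of a one-factorization of $K_6$.
\item On each of the other $j$ groups, add two disjoint triples as blocks. Let $F_1,F_2,F_3$ be a one-factorization of the remaining $K_{3,3}$, and let $F_4=F_1$.
\end{itemize}
Add the blocks $\{u_i,x,y\}$ for $\{x,y\}\in F_i$ and $1\le i\le4$.

A group of the first kind contributes a perfect matching of its points to $D_{-1}$, and a group of the second kind contributes one to $D_1$. Moreover $\{u_1,u_2\}\in D_1$ and $\{u_3,u_4\}\in D_{-1}$, and all other pairs are covered once. This is an MTS$(v,1,p)$. In the second case of (\ref{defp}) we have $|D_{-1}|\ge2$, and no block contains an edge of $D_{-1}$. So Lemma \ref{adjust}(i) or (ii) applies.
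\end{proof}

Lemmas \ref{two}--\ref{one} and the reduction to (\ref{range}) prove the following.

\begin{theorem}\label{triples}
Let $v\ge4$, $v\equiv2,4\pmod{12}$ and $v\ne16$. If $(v,b)$ satisfies (C2), then an NWBTS$(v;b)$ exists.
\end{theorem}

\section{Block sizes $k\ge4$}

By Lemma \ref{necessary}, an optimal placement has to meet the requirements at $x\to1$ and at $x\to\infty$ at the same time. In the first three subsections we show that these requirements can be incompatible. The last subsection gives orders for which they are always compatible.

As usual, a Steiner system S$(t,k,v)$ is a family of $k$-subsets of a $v$-set that covers every $t$-subset exactly once.

\subsection{$2k\le v<\binom{k+1}2$}

Here the conflict is between $S_2$ and $S_k$. The exchange of blocks in the proof is a basic trade from the theory of integral designs \cite{GJ}.

\begin{theorem}\label{small}
Let $k\ge4$ and $2k\le v<\binom{k+1}2$. Let $\beta$ be the least positive integer with $v<k\beta-\binom\beta2$. Then there is no optimal placement with $b=\binom vk+\beta$ or with $b=\binom vk-\beta$.
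\end{theorem}

\begin{proof}
Put $g(j)=kj-\binom j2=k+(k-1)+\cdots+(k-j+1)$. Since $g(2)=2k-1$ and $g(k)=\binom{k+1}2$, we have $3\le\beta\le k$ and $g(\beta-1)\le v<g(\beta)$. We need two inequalities. First,
$$2v-k\beta\ge2g(\beta-1)-k\beta=(\beta-2)(k-\beta+1)\ge0.$$
Second, $v\ge2k+\beta-3$. This is the hypothesis if $\beta=3$, and for $\beta\ge4$ it follows from $g(\beta-1)\ge2k-1+2(\beta-3)$.

Suppose that $\F$ is optimal. By Lemma \ref{necessary}(i), it arises from the family of all $k$-subsets by adding, or by deleting, a $1$-balanced family $\A$ of $\beta$ distinct blocks. Since $v<k\beta\le2v$, every point lies in one or two blocks of $\A$.

If any two blocks of $\A$ met in at most one point, then $\A$ would cover at least $g(\beta)>v$ points. So there are blocks $B_1,B_2\in\A$ with two common points $x,y$. At least $v-2k+2\ge\beta-1$ points lie outside $B_1\cup B_2$, and they are covered by the other $\beta-2$ blocks of $\A$. Hence two of them, say $z$ and $u$, lie in a common block. As $x$ and $y$ lie in no block of $\A$ other than $B_1$ and $B_2$, we get
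\begin{equation}\label{pairs}
\lambda^{\A}_{x,y}=2,\qquad\lambda^{\A}_{z,u}\ge1,\qquad\lambda^{\A}_{x,z}=\lambda^{\A}_{y,u}=0.
\end{equation}

Put $R=B_1\setminus\{x,y\}$. If $b=\binom vk+\beta$, replace one copy of each of $R\cup\{x,y\}$ and $R\cup\{z,u\}$ in $\F$ by $R\cup\{x,z\}$ and $R\cup\{y,u\}$. If $b=\binom vk-\beta$, make the reverse replacement. This is possible because $R\cup\{x,z\}$ and $R\cup\{y,u\}$ are not in $\A$, by (\ref{pairs}).

In both cases every point stays in the same number of blocks, and only the four pairs in (\ref{pairs}) change their multiplicities. The change in $S_2$ is
$$2\bigl(\lambda^{\A}_{x,z}+\lambda^{\A}_{y,u}-\lambda^{\A}_{x,y}-\lambda^{\A}_{z,u}\bigr)+4\le-2.$$
This contradicts Lemma \ref{necessary}(iii).
\end{proof}

For $(v,k)=(8,4)$ we get $\beta=3$, so no optimal placement has $67$ or $73$ blocks.

\subsection{$k=4$ and $v$ odd}

The competing placement in Theorem \ref{small} may have repeated blocks. From now on all placements will be simple, and the conflict will be between $S_1$ and $S_{k-1}$. For a placement $\F$ with parameters $(v,k,b)$ and a $(k-1)$-set $T$, put
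$$f(T)=\lambda_T-1,\qquad\Phi(\F)=\sum_Tf(T)^2.$$
Then
\begin{equation}\label{phi}
\sum_Tf(T)=kb-\binom v{k-1},\qquad S_{k-1}(\F)=\Phi(\F)+2kb-\binom v{k-1}.
\end{equation}
The next lemma is a higher-dimensional form of the parity argument behind (C2).

\begin{lemma}\label{parity}
Let $k\ge4$ and let $v-k$ be odd.
\begin{enumerate}
\item[(i)] $(k-1)\Phi(\F)\ge\binom v{k-2}$. Equality holds if and only if $|f|\le1$ and the sets $T$ with $f(T)\ne0$ form an S$(k-2,k-1,v)$.
\item[(ii)] If $k=4$, then $3\Phi(\F)\ge\binom v2+\omega$, where $\omega$ is the number of points $x$ with $\lambda_x$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $(k-2)$-set $R$, the sum $\sum_{T\supset R}f(T)=2\lambda_R-(v-k+2)$ is odd. Hence $\sum_{T\supset R}f(T)^2\ge1$. Summing over $R$ gives (i).

Let $k=4$ and put $\Phi_x=\sum_{T\ni x}f(T)^2$. Each of the $v-1$ pairs through $x$ lies in a triple with $f\ne0$, so $\Phi_x\ge\frac{v-1}2$. Moreover
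$$\Phi_x\equiv\sum_{T\ni x}f(T)=3\lambda_x-\binom{v-1}2\equiv\lambda_x+\frac{v-1}2\pmod2.$$
So $\Phi_x\ge\frac{v-1}2+1$ when $\lambda_x$ is odd. Summing over $x$ gives (ii).
\end{proof}

We need three more classical existence results.
\begin{itemize}
\item An S$(3,4,n)$ exists for all $n\ge4$ with $n\equiv2,4\pmod6$ \cite{Han}.
\item There is a triple system on $n$ points covering each pair at most once and leaving exactly $\frac n2$ pairs uncovered if $n\equiv2\pmod6$, and exactly $\frac n2+1$ if $n\equiv4\pmod6$; see \cite{CR}.
\item On $t$ disjoint groups of six points there is a family of quadruples that covers no triple inside a group and covers every other triple once \cite{Mills}; see also \cite{ZKK}. It is called a \emph{$G$-design} of type $6^t$.
\end{itemize}

\begin{theorem}\label{quad}
Let $k=4$, and let $v\ge9$ be odd with $v\ne13$. Then for some $b<\binom v4$ there is neither an optimal nor a simple-optimal placement.
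\end{theorem}

\begin{proof}
We construct a simple placement $\F$ with $b<\binom v4$ blocks such that
\begin{equation}\label{goal}
3\Phi(\F)<\binom v2+\min\{r,v-r\},
\end{equation}
where $r$ is the remainder of $4b$ modulo $v$. This suffices. In a $1$-balanced placement with $b$ blocks, the numbers $\lambda_x$ take two consecutive values, $r$ times and $v-r$ times, so $\omega\ge\min\{r,v-r\}$. By Lemma \ref{parity}(ii) and (\ref{phi}), such a placement has a larger $S_3$ than $\F$. Thus (i) and (ii) of Lemma \ref{necessary} cannot both hold.

\emph{Case $v\equiv3,5\pmod6$.} On $v-1$ points take an S$(3,4,v-1)$ and a triple system $\M$ that covers each pair at most once and leaves $e$ pairs uncovered. Here $e=\frac{v-1}2$ if $v\equiv3\pmod6$, and $e=\frac{v+1}2$ if $v\equiv5\pmod6$. Let $\F$ consist of the quadruples of the Steiner system and the sets $T\cup\{\infty\}$ with $T\in\M$, where $\infty$ is a new point.

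Then $f=1$ on $\M$, $f=-1$ on the $e$ triples formed by $\infty$ and an uncovered pair, and $f=0$ elsewhere. Using $3|\M|+e=\binom{v-1}2$ and (\ref{phi}), we obtain
$$3\Phi(\F)=\binom{v-1}2+2e,\qquad 12b=(v+1)\binom{v-1}2-4e\equiv1-4e\pmod v.$$
If $v\equiv3\pmod6$, then $3\Phi(\F)=\binom v2$ and $3r\equiv3\pmod v$, so $r\ne0$. If $v\equiv5\pmod6$, then $3\Phi(\F)=\binom v2+2$ and $3r\equiv-1\pmod v$. Hence $r=\frac{2v-1}3$ and $\min\{r,v-r\}=\frac{v+1}3\ge4$. In both cases (\ref{goal}) holds.

\emph{Case $v=6t+1$ with $t\ge3$.} Take a $G$-design and a $3$-GDD, both of type $6^t$ and with the same groups. For each group $G$, place a Fano plane on $G\cup\{\infty\}$. Let $\F$ consist of the quadruples of the $G$-design, the sets $T\cup\{\infty\}$ with $T$ in the $3$-GDD, and the complements of the lines within each of the $t$ planes.

In a Fano plane the complements of the lines cover each non-collinear triple once and cover no line. Hence $f=1$ on the $6t(t-1)$ triples of the $3$-GDD, $f=-1$ on the $7t$ lines, and $f=0$ elsewhere. It follows that $3\Phi(\F)=3t(6t+1)=\binom v2$ and
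$$4b=\binom v3+6t^2-13t\equiv-14t\pmod v.$$
Since $v$ is coprime to $2t$ and $v>7$, we have $r\ne0$, and (\ref{goal}) holds.
\end{proof}

For $v=9$ the construction has $14+8=22$ blocks and $\Phi=12$. Every $1$-balanced placement of $22$ quadruples on nine points has $\omega=2$, and therefore $\Phi\ge13$.

\subsection{$v\equiv k-3\pmod{k!}$}

To obtain simple counterexamples for every $k$ we use the existence theorem for designs \cite{Kee1}, in the minimum degree form of Glock, K\"uhn, Lo and Osthus. We need only the following special case.

\begin{theorem}[{\cite[Theorem 1.4]{GKLO}}]\label{gklo}
For each $h\ge2$ there are $\gamma>0$ and $n_0$ with the following property. Let $\mathcal G$ be a set of $h$-subsets of an $n$-set, where $n\ge n_0$. Suppose that every $(h-1)$-set lies in at least $(1-\gamma)n$ members of $\mathcal G$. Suppose also that, for $0\le i\le h-1$, the number of members containing any given $i$-set is divisible by $h+1-i$. Then there is a family of $(h+1)$-sets that covers each member of $\mathcal G$ exactly once and covers no other $h$-set.
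\end{theorem}

For $0\le i\le k-3$, put
$$a_i(n)=\binom{n-i}{k-1-i},\qquad s_i(n)=\frac1{k-1-i}\binom{n-i}{k-2-i}.$$
These count the $(k-1)$-sets through a given $i$-set in an $n$-set and in an S$(k-2,k-1,n)$, respectively. Each is a product of consecutive integers, one of which is $n-k+3$, divided by $(k-1-i)!$. Consequently,
\begin{equation}\label{div}
\text{if $n\equiv k-3\pmod{k!}$, then $a_i(n)$ and $s_i(n)$ are multiples of $k-i$.}
\end{equation}

\begin{lemma}\label{build}
Let $k\ge4$. There is an integer $q>0$ such that, for all sufficiently large $v\equiv k-3\pmod{k!}$, some simple placement on $v$ points attains equality in Lemma \ref{parity}(i) and has $f(T)=1$ for exactly $q$ sets $T$.
\end{lemma}

\begin{proof}
By (\ref{div}) and Theorem \ref{gklo} with $h=k-2$, we can fix a large $u\equiv k-3\pmod{k!}$ and an S$(k-2,k-1,u)$ on a set $U$. Let $\Q$ be its block set, and let $q=|\Q|$.

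Let $V\supset U$ have size $v$, and consider the $(k-2)$-subsets of $V$ not contained in $U$. For $i\le k-3$, an $i$-set lies in $(k-1-i)s_i(v)$ or $(k-1-i)(s_i(v)-s_i(u))$ of them. Every $(k-3)$-set lies in at least $v-u$ of them. So for large $v$, Theorem \ref{gklo} gives a family $\N$, disjoint from $\Q$, such that $\Q\cup\N$ is an S$(k-2,k-1,v)$.

Define $g$ on the $(k-1)$-subsets of $V$ by $g=2$ on $\Q$, $g=0$ on $\N$, and $g=1$ elsewhere. We seek a simple placement with $\lambda_T=g(T)$ for all $T$. For an $i$-set $I$ with $i\le k-3$,
$$\sum_{T\supset I}g(T)=a_i(v)-s_i(v)+2\lambda_I^{\Q},\qquad\lambda_I^{\Q}\in\{0,s_i(u)\},$$
and this is divisible by $k-i$ by (\ref{div}). For $i=k-2$ the sum is $v-k+2\pm1$, which is even.

Choose distinct points $z_T\in V\setminus U$ for $T\in\Q$, and take the $q$ blocks $T\cup\{z_T\}$. Apart from $T$, the $(k-1)$-subsets of such a block are the sets $R\cup\{z_T\}$ with $R\subset T$ and $|R|=k-2$. None of them belongs to $\Q\cup\N$, since $T$ is the only member of $\Q\cup\N$ containing $R$. Different blocks give different such sets. Hence subtracting from $g$ the multiplicities of these $q$ blocks leaves the indicator function of a set $\mathcal G$ of $(k-1)$-subsets.

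A block contains either $0$ or $k-i$ of the $(k-1)$-sets through a given $i$-set. So $\mathcal G$ satisfies the divisibility conditions of Theorem \ref{gklo} with $h=k-1$. Every $(k-2)$-set lies in at least $v-k+1-(k-1)q$ members of $\mathcal G$. For large $v$ the theorem therefore supplies the remaining blocks. They are distinct, and they differ from the first $q$ blocks because no set $R\cup\{z_T\}$ belongs to $\mathcal G$.
\end{proof}

\begin{theorem}\label{large}
Let $k\ge4$, and let $v\equiv k-3\pmod{k!}$ be sufficiently large. Then for some $b<\binom vk$ there is neither an optimal nor a simple-optimal placement.
\end{theorem}

\begin{proof}
Take $q$ as in Lemma \ref{build}, assume that $v>(k-1)q$, and let $b$ be the number of blocks of the placement given by that lemma. Then $b<\binom vk$, since $f=-1$ somewhere. Suppose that $\F$ is optimal or simple-optimal with these parameters. By Lemma \ref{necessary}(ii) and (\ref{phi}), $\F$ also attains equality in Lemma \ref{parity}(i). So its function $f$ is $\pm1$ on the blocks of some S$(k-2,k-1,v)$ and zero elsewhere.

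Let $\Q'=\{T:f(T)=1\}$. The sum $\sum_Tf(T)=2|\Q'|-s_0(v)$ is determined by $b$, so $|\Q'|=q$. For an $i$-set $I$ with $1\le i\le k-3$, summing $1+f(T)$ over $T\supset I$ gives
\begin{equation}\label{degree}
(k-i)\lambda_I^{\F}=a_i(v)-s_i(v)+2\lambda_I^{\Q'}.
\end{equation}
With $i=k-3$, this and (\ref{div}) show that $\lambda_I^{\Q'}$ is divisible by $3$ for every $(k-3)$-set $I$.

Fix $T\in\Q'$ and $x\in T$. There are $\binom{k-2}2$ sets $I$ of size $k-3$ with $x\in I\subset T$, and each lies in at least two further members of $\Q'$. These members are all distinct, because each meets $T$ in at most $k-3$ points. Hence
$$\lambda_x^{\Q'}\ge1+(k-2)(k-3)\ge k-1.$$
On the other hand, some point $y$ lies in no member of $\Q'$, since $v>(k-1)q$. Now (\ref{degree}) with $i=1$ gives $\lambda_x^{\F}-\lambda_y^{\F}\ge2$. This contradicts Lemma \ref{necessary}(i).
\end{proof}

\subsection{$v\equiv k\pmod{\mathrm{lcm}(1,\ldots,k)}$}

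A \emph{complete resolution} partitions the $k$-subsets of a $v$-set into systems S$(k-1,k,v)$, each of these into systems S$(k-2,k,v)$, and so on down to systems S$(1,k,v)$. Keevash \cite[Theorem 1.3]{Kee2} proved that one exists whenever $v\equiv k\pmod{\mathrm{lcm}(1,\ldots,k)}$ and $v$ is sufficiently large in terms of $k$. The following is a direct consequence of his theorem.

\begin{theorem}\label{good}
Let $k\ge2$, and let $v\equiv k\pmod{\mathrm{lcm}(1,\ldots,k)}$ be sufficiently large. Then an optimal placement exists for every $b$.
\end{theorem}

\begin{proof}
List the $k$-subsets so that every Steiner system of a complete resolution occupies an interval of the list. Repeat the list periodically, and take its first $b$ terms. For each $1\le j\le k$, these terms consist of some whole systems S$(j,k,v)$ and part of one more. So the placement is well-balanced.
\end{proof}

\section{Conclusion}

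We can now state the main results. The first removes all the exceptions from Theorem \ref{lz}.

\begin{theorem}\label{main3}
Let $v\ge3$. An NWBTS$(v;b)$ exists whenever $(v,b)$ satisfies (C1) or (C2). An optimal data placement TS$(v;b)$ exists for every $b$.
\end{theorem}

\begin{proof}
Every order excluded in Theorem \ref{lz} is congruent to $2$ or $4$ modulo $12$ and differs from $16$, so Theorem \ref{triples} covers it. This proves the first statement. The second follows because WBTSs and NWBTSs are optimal, and Theorem \ref{wgc} supplies a WBTS whenever neither (C1) nor (C2) holds.
\end{proof}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] For a given $k$, optimal data placements exist for all $v\ge k$ and all $b$ if and only if $k\le3$.
\item[(ii)] For a given $v$, optimal data placements exist for all $k\le v$ and all $b$ if and only if $v\le7$.
\item[(iii)] For each $k\ge4$, there are infinitely many $v$ for which an optimal placement exists for every $b$. There are also infinitely many $v$ for which, for some $b<\binom vk$, there is no optimum even among the simple placements.
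\end{enumerate}
\end{theorem}

\begin{proof}
The cases $k\le1$ are trivial, the case $k=2$ is in \cite{BJMY}, and the case $k=3$ is Theorem \ref{main3}. For $k\ge4$, apply Theorem \ref{small} with $v=2k$. This proves (i).

Replacing every block by its complement in $V$ changes the block size to $v-k$ and multiplies $P(\F,x)$ by $x^{v-2k}$. So optimal placements exist whenever $\min\{k,v-k\}\le3$, and in particular whenever $v\le7$. If $v\ge8$, then $k=\lfloor v/2\rfloor$ satisfies $k\ge4$ and $2k\le v<\binom{k+1}2$, so Theorem \ref{small} applies. This proves (ii).

Statement (iii) combines Theorems \ref{good} and \ref{large}.
\end{proof}

For a fixed $k\ge4$, we have not determined the exact set of orders $v$ that admit an optimal placement for every $b$. Theorems \ref{large} and \ref{good} show that both this set and its complement contain infinite arithmetic progressions. For $k=4$, the set contains all sufficiently large $v\equiv4\pmod{12}$, and it contains no odd $v\ge9$ other than possibly $13$. It would be interesting to know whether it contains all sufficiently large $v\equiv2,4\pmod6$.

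\begin{thebibliography}{99}

\bibitem{BBJR} A.-E. Baert, V. Boudet, A. Jean-Marie, and X. Roche, Minimization of download time variance in a distributed VOD system, Scalable Comput. Pract. Exp. 10 (2009) 75--86.

\bibitem{BJMY} J.-C. Bermond, A. Jean-Marie, D. Mazauric, and J. Yu, Well-balanced designs for data placement, J. Combin. Des. 24 (2016) 55--76.

\bibitem{CZ} H. Cohn and Y. Zhao, Energy-minimizing error-correcting codes, IEEE Trans. Inform. Theory 60 (2014) 7442--7450.

\bibitem{CR} C. J. Colbourn and A. Rosa, Triple Systems, Oxford University Press, Oxford, 1999.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, Mem. Amer. Math. Soc. 284 (2023); arXiv:1611.06827.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, J. Combin. Theory Ser. A 15 (1973) 75--90.

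\bibitem{Han} H. Hanani, On quadruple systems, Canad. J. Math. 12 (1960) 145--157.

\bibitem{JRBB} A. Jean-Marie, X. Roche, V. Boudet, and A.-E. Baert, Combinatorial designs and availability, Research Report RR-7119, INRIA (2009).

\bibitem{Kee1} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{Kee2} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{LZ} R. Liu and J. Zhou, Optimal data placements for triple replication, arXiv:2109.14140 (2021).

\bibitem{Mills} W. H. Mills, On the covering of triples by quadruples, Congr. Numer. 10 (1974) 563--581.

\bibitem{WGC} H. Wei, G. Ge, and C. J. Colbourn, The existence of well-balanced triple systems, J. Combin. Des. 24 (2016) 77--100.

\bibitem{ZKK} A. A. Zhuravlev, M. S. Keranen, and D. L. Kreher, Small group divisible Steiner quadruple systems, Electron. J. Combin. 15 (2008) R40.

\end{thebibliography}
\end{document}
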